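\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbN}{\mathbb N}
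\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}

\title{Cores, Haag duality and double commutants for non-unitary Wightman conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a possibly non-unitary Wightman conformal field theory on the circle, Tener computed the analytic continuation of the dilation group on the vectors created by local polynomials, and asked whether these vectors form a core.
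We show that they always do.
Given an invariant Hermitian form, this identifies the closure of the Tomita operator and yields Haag duality for the net of standard subspaces.
We then prove Haag duality for the net of algebras of an arbitrary theory, with no invariant form.
Finally we prove a double commutant theorem for simple, countably generated theories with a stress tensor and for unitary theories with a unique vacuum: the commutant of the fields in an interval is the closure of the polynomial algebra of the complementary interval.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The theorem of Bisognano and Wichmann \cite{BW75} has two parts.
The first is a formula: on vectors $x\Omega$ with $x$ a polynomial in the fields of a wedge, the analytically continued boosts and the PCT operator together produce $x^*\Omega$.
The second says that these vectors are a core, so that the formula determines a closed operator.
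Duality rests on the second part.
For unitary conformal field theories (CFTs), both parts and Haag duality are established in \cite{BSM90,BGL93,GF93}, and a version for standard subspaces is given in \cite{Lon08}.

Carpi, Raymond, Tanimoto and Tener \cite{CRTT25} showed that every M\"obius vertex algebra $\cV$ generated by quasiprimary vectors, unitary or not, gives a Wightman CFT $(\cF,\cD,U,\Omega)$ on $S^1$.
Here $\cF$ is a set of fields acting on a locally convex space $\cD\supset\cV$, and the fields smeared in an interval $I$ generate an algebra $\cP(I)$.
Let $V_t$ be the dilation group of the upper and lower semicircles $I_\pm$.
Tener \cite{Ten25} defined analytic continuations $\widetilde V_{\pm i\pi}$ and computed them on $\cP(I_\pm)\Omega$, which gives the first part of the Bisognano-Wichmann theorem in this generality.
The second part was left open \cite[Question 4.4]{Ten25}, and Haag duality was obtained only for theories with an invariant nondegenerate Hermitian form.
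This article settles both points with no additional hypotheses.

We now state the results.
Closures in $\cD$ always refer to the $\cF$-strong topology, the finest of those considered in \cite{Ten25}.
The first result is Theorem~\ref{thm: core} below.

\begin{thmalpha}\label{thm: A}
In every Wightman CFT on $S^1$, the operators $\widetilde V_{\pm i\pi}$ are closed, and $\cP(I_\pm)\Omega$ is a core for $\widetilde V_{\pm i\pi}$.
\end{thmalpha}

Suppose next that the theory has an invariant nondegenerate Hermitian form with PCT operator $\theta$.
In this case \cite{Ten25} uses an a priori larger operator $V_{\pm i\pi}$, defined by testing only against vectors of $\cD$, and the real subspaces $\cK(I)=\overline{\cP(I)_{sa}\Omega}$.
Write $I'$ for the interior of the complement of $I$.
Theorem~\ref{thm: involutive} answers Tener's question.

\begin{thmalpha}\label{thm: B}
In a Wightman CFT with invariant nondegenerate Hermitian form we have $V_{\pm i\pi}=\widetilde V_{\pm i\pi}$.
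The closure of the operator $x\Omega\mapsto x^*\Omega$, $x\in\cP(I_\pm)$, is $\theta V_{\pm i\pi}$, and $\cK(I)'=\cK(I')$ for every interval $I$.
\end{thmalpha}

For unitary theories, duality was known for the norm closures of the spaces $\cP(I)_{sa}\Omega$ \cite[Prop.~6.1]{Ten25}.
Theorem~\ref{thm: B} is stronger in that case too.

We turn to nets of algebras, taking commutants in the algebra $\End(\cD)$ of all continuous operators.
The next result is Theorem~\ref{thm: duality}.

\begin{thmalpha}\label{thm: C}
In every Wightman CFT on $S^1$ we have $\cP(I)''=\cP(I')'$.
Hence the net $\cQ(I)=\cP(I)''$ satisfies Haag duality, $\cQ(I)'=\cQ(I')$.
\end{thmalpha}

In \cite[Thm.~5.18]{Ten25} this is proved in the presence of an invariant form, for operators that have an adjoint.
Theorem~\ref{thm: C} implies that result, and it also covers models such as the $\beta\gamma$ system with $c=2$.
The proof does not use modular theory.
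Given operators localized in opposite semicircles, we translate one of them far into the complex plane, where the two orders of their product are given by the same integral of a rational function.
The statement is in the tradition of Borchers' transitivity of locality \cite{Bor60}.

Theorem~\ref{thm: C} does not say which operators lie in $\cQ(I)$.
For bounded operators that information comes from von Neumann's double commutant theorem.
There are versions for certain unbounded $*$-algebras on Hilbert spaces \cite{IUY87,Sch88}, but our algebras need not act on a Hilbert space.
We prove the following as Theorem~\ref{thm: density}.

\begin{thmalpha}\label{thm: D}
Suppose that either
\begin{enumerate}[(a)]
\item $\cV$ is simple, has countable dimension, and has a conformal vector, or
\item the theory is unitary and $\cV(0)=\bbC\Omega$.
\end{enumerate}
Then $\cP(I')'$ is the closure of $\cP(I)$ in $\End(\cD)$ for the topology of pointwise convergence.
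Moreover, every element of $\cP(I')'$ is, in the sense of matrix coefficients, a finite sum of operators
\[
\oint f(z_1,\dots,z_k)\prod_{i<j}(z_i-z_j)^N\,Y(a_1,z_1)\cdots Y(a_k,z_k)\,dz,
\]
where the $Y(a_j,z)$ are generating fields and $f$ is a distribution supported in $\overline I{}^{\,k}$.
\end{thmalpha}

Case (a) includes all Virasoro minimal models, the simple affine vertex algebras at non-critical level, and the $\beta\gamma$ system.
The proof reconstructs an operator from its iterated commutators with fields.
It borrows two ideas from vertex algebra theory: Li's proof that simple vertex operator algebras are nondegenerate in the sense of Etingof and Kazhdan \cite{EK00,Li03}, and Li's $\Delta$-operator \cite{Li97}.
Unlike Theorems~\ref{thm: A} and~\ref{thm: C}, Theorem~\ref{thm: D} is not proved for all theories, and we do not know whether its hypotheses are needed.

We do not consider the von Neumann algebras generated by the fields of a unitary theory.
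For their locality in the case of vertex operator algebras, see \cite{WY26}.

\section{Background}

\subsection{Wightman CFTs and vertex algebras}

We follow \cite{CRTT25} and \cite[\S2.2]{Ten25}, and put $\bbN=\{0,1,2,\dots\}$.
A \textbf{Wightman CFT} consists of a vector space $\cD$, a representation $U$ of $\Mob=\operatorname{PSU}(1,1)$ on $\cD$, an invariant vector $\Omega\neq0$, and a set $\cF$ of linear maps $\varphi$ from $C^\infty(S^1)$ to operators on $\cD$.
Each $\varphi$ has a conformal dimension $d\in\bbN$, which means that
\[
U(\gamma)\varphi(f)U(\gamma)^{-1}=\varphi(\beta_d(\gamma)f),\qquad \beta_d(\gamma)f=(|\gamma'|^{d-1}f)\circ\gamma^{-1}.
\]
Fields smeared with disjointly supported functions commute, the rotations $U(r_\vartheta)$ have no eigenvectors of negative weight, and the monomials $\varphi_1(f_1)\cdots\varphi_k(f_k)\Omega$ span $\cD$.
A seminorm $p$ is continuous for the \textbf{$\cF$-strong topology} exactly when for all $\varphi_1,\dots,\varphi_k$ there are $C,M$ with
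\begin{equation}\label{eqn: seminorm}
p\big(\varphi_1(f_1)\cdots\varphi_k(f_k)\Omega\big)\le C\norm{f_1}_{C^M}\cdots\norm{f_k}_{C^M}.
\end{equation}
This topology is required to be Hausdorff, and we write $\cD^*$ for the continuous dual.
For an interval $I$ (open, connected, nonempty and non-dense), $\cP(I)\subset\End(\cD)$ is the unital algebra generated by the $\varphi(f)$ with $\supp f\subset I$.

We use three results of \cite{CRTT25}.
\begin{enumerate}[(1)]
\item There is a dense subspace $\cV=\bigoplus_{n\ge0}\cV(n)$ of $\cD$ which is a M\"obius vertex algebra, with $U(r_\vartheta)=e^{in\vartheta}$ on $\cV(n)$.
It is generated by quasiprimary vectors $a$, one for each $\varphi\in\cF$, which we call the \textbf{generators}.
If we put $a[f]=\varphi(z^{1-d}f)$, then $a[z^n]$ extends the mode $a_{(n)}$ of $Y(a,z)=\sum a_{(n)}z^{-n-1}$.
\item Every element of $\cV'=\bigoplus_n\cV(n)^*$ extends uniquely to an element of $\cD^*$.
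\item (Reeh-Schlieder) $\cP(I)\Omega$ is dense in $\cD$ for every interval $I$.
\end{enumerate}
We identify a distribution on $(S^1)^k$ with its Fourier series, and write $\oint F u\,dz$ for the pairing of a smooth function with a distribution.
Each $dz_j$ includes a factor $1/2\pi i$.
Thus $a[f]=\oint f(z)Y(a,z)\,dz$ for a generator $a$.

Let $I_\pm=\{z\in S^1:\pm\Im z>0\}$, and let $V_t=U(v_t)$, where
\[
v_t(z)=\frac{z\cosh(t/2)-\sinh(t/2)}{\cosh(t/2)-z\sinh(t/2)}.
\]

\begin{lem}\label{lem: seminorms}
Let $p$ be a continuous seminorm on $\cD$, and let $\lambda\in\cD^*$.
\begin{enumerate}[(i)]
\item For compact $G\subset\Mob$, the seminorm $\sup_{\gamma\in G}p(U(\gamma)\,\cdot\,)$ is continuous. The action of $\Mob$ on $\cD$ is jointly continuous.
\item The seminorm $\sup_{t\in\bbR}e^{-t^2}p(V_t\,\cdot\,)$ is finite and continuous.
\item Let $\lambda^{(n)}\in\cV(n)^*\subset\cD^*$ be the restriction of $\lambda$ to $\cV(n)$.
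Then $\sup_n(1+n^2)|\lambda^{(n)}(\,\cdot\,)|$ is a continuous seminorm and $\lambda=\sum_n\lambda^{(n)}$ pointwise.
In particular $\cV'$ separates the points of $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we check \eqref{eqn: seminorm}.
The operators $\beta_d(\gamma)$, $\gamma\in G$, are uniformly bounded for each $C^M$ norm, and $\beta_d(\gamma)f$ is continuous in $\gamma$. This gives (i).
For (ii), use $\norm{\beta_d(v_t)f}_{C^M}\le Ce^{C|t|}\norm{f}_{C^M}$, as in the proof of \cite[Lem.~3.8]{Ten25}.
For (iii), consider the $n$-th Fourier coefficient of the smooth function $\vartheta\mapsto\lambda(U(r_\vartheta)\Phi)$.
It is continuous in $\Phi$ by (i).
Evaluating on $\cV$ shows that it equals $\lambda^{(n)}(\Phi)$ for $n\ge0$ and vanishes for $n<0$.
Two integrations by parts give the bound, and Fourier inversion gives the sum.
\end{proof}

\subsection{Correlation functions}\label{sec: correlation}

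Let $\cW$ be an $\bbN$-graded vertex algebra with translation operator $T$ and graded dual $\cW'$.
A \textbf{word} is a finite, possibly empty, sequence $\ba=(a_1,\dots,a_k)$ of homogeneous vectors.
For each word fix $N=N_\ba$ such that $(z-w)^N[Y(a_i,z),Y(a_j,w)]=0$ for all $i,j$.
With $\Delta(z)=\prod_{i<j}(z_i-z_j)$, put
\[
R_\ba(z)=\Delta(z)^NY(a_1,z_1)\cdots Y(a_k,z_k)=\sum_{\alpha\in\bbZ^k}R_{\ba,\alpha}z^\alpha,
\qquad \lambda_\ba(z)=\lambda(R_\ba(z)\Omega).
\]
The fields in $R_\ba$ may be reordered freely, so $R_{\ba,\alpha}\Omega=0$ unless $\alpha\in\bbN^k$.
Write $\Sigma\alpha=\sum\alpha_i$ and $\norm\alpha=\sum|\alpha_i|$.
The operator $R_{\ba,\alpha}$ raises weights by $\Sigma\alpha+\kappa_\ba$ for a constant $\kappa_\ba$.

For $\lambda\in\cW'$ the series $\lambda_\ba$ is therefore a polynomial, and we have the rational function
\[
\rho_\lambda(\ba;z)=\Delta(z)^{-N}\lambda_\ba(z).
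\]
Its properties are standard \cite[\S4.5]{FBZ04}.
It is multilinear in the $a_i$ and symmetric in the pairs $(a_i,z_i)$.
Replacing $a_i$ by $Ta_i$ differentiates it in $z_i$, and translating all the $z_i$ by $\zeta$ replaces $\lambda$ by $\lambda\circ e^{\zeta T}$.
As a function of $\zeta$, the Laurent expansions of $\rho_\lambda(b,\ba;\zeta,z)$ at $\infty$ and at $z_i$ are respectively
\begin{equation}\label{eqn: expansions}
\sum_n\rho_{\lambda\circ b_{(n)}}(\ba;z)\,\zeta^{-n-1}
\qquad\text{and}\qquad
\sum_n\rho_\lambda(a_1,\dots,b_{(n)}a_i,\dots,a_k;z)\,(\zeta-z_i)^{-n-1}.
\end{equation}
For two words we put
\[
P^{\ba,\bb}_\lambda(z,w)=\Delta(z)^{N_\ba}\Delta(w)^{N_\bb}\rho_\lambda(\ba,\bb;z,w).
\]
This function has poles only where some $z_i=w_j$.
Its expansion is $\lambda(R_\bb(w)R_\ba(z)\Omega)$ where all $|z_i|<|w_j|$, and $\lambda(R_\ba(z)R_\bb(w)\Omega)$ where all $|w_j|<|z_i|$.

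Now let $\cW=\cV$ and let $\ba$ be a word in the generators.
Then $R_\ba(z)$ is an operator-valued distribution on $\cD$, whose factors can still be reordered because $\cV$ is dense.
For every $\lambda\in\cD^*$ the power series $\lambda_\ba$ is a distribution on $(S^1)^k$.

\begin{lem}\label{lem: normal form}
Let $\Phi\in\cD$ be a sum of monomials $a_1[f_1]\cdots a_k[f_k]\Omega$.
There are smooth functions $F_\ba$, indexed by the words occurring in this sum, such that
\[
\lambda(\Phi)=\sum_\ba\oint F_\ba(z)\lambda_\ba(z)\,dz\qquad\text{for all }\lambda\in\cD^*.
\]
Moreover, the vectors $R_{\ba,\alpha}\Omega$, with $\ba$ any word in the generators, span $\cV$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ is one monomial.
Let $\sum d_\beta z^\beta$ be the expansion of $\Delta^{-N}$ in $|z_1|>\dots>|z_k|$; it involves only $\beta$ with $\Sigma\beta=-N\binom k2$.
Then
\[
Y(a_1,z_1)\cdots Y(a_k,z_k)\Omega=\Big(\sum_\beta d_\beta z^\beta\Big)R_\ba(z)\Omega,
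\]
and each coefficient on the right is a finite sum.
This proves the last assertion.
It also gives
\[
\lambda(\Phi)=\sum_{\alpha\in\bbN^k}\sum_\beta\lambda(R_{\ba,\alpha}\Omega)\,d_\beta\,f_{\alpha+\beta},
\qquad f_\gamma=\oint f_1(z_1)\cdots f_k(z_k)z^\gamma\,dz,
\]
provided that the sum converges absolutely.
The numbers $\lambda(R_{\ba,\alpha}\Omega)$ grow at most polynomially.
So do the $d_\beta$, by Cauchy's estimate on the torus $|z_j|=1+(k-j)/(1+\norm\beta)$.
In a nonzero term we have $\norm\alpha\le\norm{\alpha+\beta}+N\binom k2$ and $\norm\beta\le\norm{\alpha+\beta}+\norm\alpha$, so $f_{\alpha+\beta}$ decreases rapidly in $(\alpha,\beta)$.
Hence the sum converges absolutely, and $F_\ba=\sum_{\alpha,\beta}d_\beta f_{\alpha+\beta}\prod_jz_j^{-\alpha_j-1}$ is smooth.
\end{proof}

We call the family $(F_\ba)$ a \textbf{normal form} of $\Phi$.

\section{A core for the analytic continuation}\label{sec: core}

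Fix a Wightman CFT $(\cF,\cD,U,\Omega)$.
Let $\bbS=\{0\le\Im\tau\le\pi\}$.
By a \textbf{strip function} we mean a continuous function on $\bbS$ which is holomorphic in the interior.
By Schwarz reflection, a strip function is determined by its values on $\bbR$.

Following \cite[Def.~3.1]{Ten25}, we say that $\Phi\in D(\widetilde V_{i\pi})$ and $\widetilde V_{i\pi}\Phi=\Psi$ if for every $\lambda\in\cD^*$ there is a strip function $G_\lambda$ with
\begin{equation}\label{eqn: strip}
G_\lambda(t)=\lambda(V_t\Phi),\qquad G_\lambda(t+i\pi)=\lambda(V_t\Psi)\qquad(t\in\bbR).
\end{equation}
No growth condition is imposed on $G_\lambda$.
The operator $\widetilde V_{i\pi}$ commutes with $V_t$.
The operator $\widetilde V_{-i\pi}$ is defined in the same way on the lower strip.
Conjugation by $U(r_\pi)$ exchanges the two signs, so we treat only the upper one.
Our starting point is the following result.

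\begin{thm}[{\cite[Lem.~3.9 and Thm.~3.10]{Ten25}}]\label{thm: Tener}
We have $\cP(I_+)\Omega\subset D(\widetilde V_{i\pi})$, and for $\supp f_j\subset I_+$
\[
\widetilde V_{i\pi}\,\varphi_1(f_1)\cdots\varphi_k(f_k)\Omega=(-1)^{\sum d_j}\varphi_k(f_k\circ z^{-1})\cdots\varphi_1(f_1\circ z^{-1})\Omega.
\]
For $\Phi\in\cP(I_+)\Omega$, each function $G_\lambda$ is $O(e^{(\Re\tau)^2})$ on $\bbS$.
\end{thm}

For the last assertion, note that the proof of \cite[Thm.~3.10]{Ten25} obtains $G_\lambda$ as a limit of functions which satisfy this bound uniformly, by \cite[Lem.~3.9]{Ten25} with $g_j=0$.

\begin{defn}
Let $\cB$ be the Banach space of continuous functions $h$ on $\bbR$ with finite norm $\sup_te^{-t^2}|h(t)|$.
Let $\cM\subset\cB\oplus\cB$ consist of the pairs $\big(G(t),G(t+i\pi)\big)$, where $G$ is a strip function which is $O(e^{(\Re\tau)^2})$.
\end{defn}

For such $G$ the function $e^{-\tau^2}G(\tau)$ is bounded, so by the three lines theorem its supremum over $\bbS$ equals its supremum over $\partial\bbS$.
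It follows that $\cM$ is closed.
Put $h_{\lambda,\Phi}(t)=\lambda(V_t\Phi)$.
By Lemma~\ref{lem: seminorms}(ii), the map $\Phi\mapsto h_{\lambda,\Phi}$ is continuous from $\cD$ to $\cB$ for each $\lambda\in\cD^*$.

On a Hilbert space one proves core theorems by regularizing vectors.
Since $\cD$ need not be complete, we continue functionals instead.

\begin{lem}\label{lem: annihilator}
Let $\lambda,\mu\in\cD^*$ satisfy $\lambda(\Xi)=\mu(\widetilde V_{i\pi}\Xi)$ for all $\Xi\in\cP(I_+)\Omega$.
Then $(h_{\mu,\Xi},h_{\lambda,\Xi})\in\cM$ for all $\Xi\in\cD$.
\end{lem}

\begin{proof}
The space $\cP(I_+)\Omega$ is invariant under $V_t$.
For $\Xi$ in this space we therefore have $h_{\lambda,\Xi}(t)=\mu(V_t\widetilde V_{i\pi}\Xi)$, and the claim follows from Theorem~\ref{thm: Tener}.
The set of $\Xi$ for which the claim holds is closed, so it is all of $\cD$ by Reeh-Schlieder.
\end{proof}

\begin{thm}\label{thm: core}
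For $\Phi,\Psi\in\cD$ the following are equivalent.
\begin{enumerate}[(i)]
\item $(\Phi,\Psi)$ lies in the closure of the graph of $\widetilde V_{i\pi}|_{\cP(I_+)\Omega}$.
\item $(h_{\lambda,\Phi},h_{\lambda,\Psi})\in\cM$ for all $\lambda\in\cD^*$.
\item $\Phi\in D(\widetilde V_{i\pi})$ and $\widetilde V_{i\pi}\Phi=\Psi$.
\end{enumerate}
In particular, $\widetilde V_{i\pi}$ is closed and $\cP(I_+)\Omega$ is a core for it.
\end{thm}

\begin{proof}
Condition (ii) defines a closed subspace of $\cD\oplus\cD$, which contains the graph in (i) by Theorem~\ref{thm: Tener}.
So (i) implies (ii), and (ii) clearly implies (iii).

Assume (iii).
By the Hahn-Banach theorem, (i) follows if $\lambda(\Phi)=\mu(\Psi)$ for every pair $\lambda,\mu$ as in Lemma~\ref{lem: annihilator}.
That lemma provides a strip function $G$ with $G(t)=\mu(V_t\Phi)$ and $G(i\pi)=\lambda(\Phi)$.
It agrees on $\bbR$ with the function $G_\mu$ of \eqref{eqn: strip}, hence everywhere.
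Thus $\lambda(\Phi)=G_\mu(i\pi)=\mu(\Psi)$.
\end{proof}

\section{Invariant Hermitian forms and standard subspaces}

In this section the theory is \textbf{involutive} in the sense of \cite[\S4]{Ten25}.
Thus $\cD$ carries a continuous, nondegenerate, $\Mob$-invariant Hermitian form $\ip{\,\cdot\,,\,\cdot\,}$, linear in the first variable, for which the $\cP(I)$ are $*$-algebras.
There is also a continuous antiunitary PCT involution $\theta$.
The theory is \textbf{unitary} if the form is positive definite.

The operator $V_{i\pi}\supset\widetilde V_{i\pi}$ is defined by requiring \eqref{eqn: strip} only for the functionals $\ip{\,\cdot\,,\Xi}$ with $\Xi\in\cD$.
Let $\cK(I)$ be the closure of $\{x\Omega:x=x^*\in\cP(I)\}$, and let $\cK(I)'$ consist of the vectors whose pairing with every element of $\cK(I)$ is real.
By \cite[Thm.~4.2, Lem.~4.5 and Lem.~5.12]{Ten25}, the operator $V_{i\pi}$ is symmetric, and
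\begin{equation}\label{eqn: known}
\theta V_{i\pi}x\Omega=x^*\Omega\quad(x\in\cP(I_+)),\qquad \cK(I_-)'=\{\Phi\in D(V_{i\pi}):\theta V_{i\pi}\Phi=\Phi\}.
\end{equation}
The difficulty, pointed out at the end of \cite[\S4]{Ten25}, is to pass from vector functionals to all of $\cD^*$.
We do this one weight at a time.

\begin{thm}\label{thm: involutive}
In an involutive Wightman CFT we have $V_{\pm i\pi}=\widetilde V_{\pm i\pi}$, and $\cP(I_\pm)\Omega$ is a core for this operator.
The closure of $x\Omega\mapsto x^*\Omega$, $x\in\cP(I_\pm)$, is $\theta V_{\pm i\pi}$, and $\cK(I)'=\cK(I')$ for every interval $I$.
\end{thm}

\begin{proof}
Let $\Phi\in D(V_{i\pi})$ and $\Psi=V_{i\pi}\Phi$.
Since $V_{i\pi}$ is symmetric, Lemma~\ref{lem: annihilator} applies to $\mu=\ip{\,\cdot\,,\Phi}$ and $\lambda=\ip{\,\cdot\,,\Psi}$.
Replacing the resulting strip functions $G(\tau)$ by $\overline{G(-\overline\tau)}$ gives
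\begin{equation}\label{eqn: vector pairs}
\big(\ip{V_t\Phi,\Xi},\,\ip{V_t\Psi,\Xi}\big)\in\cM\qquad\text{for all }\Xi\in\cD.
\end{equation}

Now let $\lambda\in\cD^*$ be arbitrary, and fix $n$.
By covariance, all the vectors $V_t\Phi$ and $V_t\Psi$ are sums of monomials in one finite set of words $\ba$.
For these words, the vectors $R_{\ba,\alpha}\Omega$ of weight $n$ span a finite-dimensional space $W_n$.
By Lemma~\ref{lem: normal form}, two elements of $\cV(n)^*$ which agree on $W_n$ agree on all $V_t\Phi$ and $V_t\Psi$.
The weight spaces are orthogonal and $\cV$ is dense, so the form is nondegenerate on $\cV(n)$.
Hence there is $\Xi\in\cV(n)$ with $\ip{\,\cdot\,,\Xi}=\lambda^{(n)}$ on $W_n$, and \eqref{eqn: vector pairs} gives
\[
(h_{\lambda^{(n)},\Phi},h_{\lambda^{(n)},\Psi})\in\cM.
\]
By parts (ii) and (iii) of Lemma~\ref{lem: seminorms}, these pairs have norm $O(n^{-2})$ and sum to $(h_{\lambda,\Phi},h_{\lambda,\Psi})$.
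As $\cM$ is closed, Theorem~\ref{thm: core} shows that $\Phi\in D(\widetilde V_{i\pi})$.
So $V_{i\pi}=\widetilde V_{i\pi}$, and the assertions about the core and the closure follow from Theorem~\ref{thm: core} and \eqref{eqn: known}.

If $\Phi\in\cK(I_-)'$, there is now a net $x_j\in\cP(I_+)$ with $x_j\Omega\to\Phi$ and $x_j^*\Omega\to\Phi$.
Then $\frac12(x_j+x_j^*)\Omega\to\Phi$, so $\Phi\in\cK(I_+)$.
The reverse inclusion follows from \eqref{eqn: known}, and covariance gives the result for all intervals.
\end{proof}

\section{Haag duality for arbitrary Wightman CFTs}\label{sec: duality}

We return to an arbitrary Wightman CFT.
Let $K\subset S^1$ be the closure of an interval, and let $\bbD$ be the open unit disk.
We say that $X\in\End(\cD)$ is \textbf{localized in $K$} if it commutes with $\cP(S^1\setminus K)$.

\begin{defn}
Let $\cO_m(K)$ be the space of holomorphic functions $u$ on $(\bbC\setminus K)^m$ which satisfy, on each bounded set, an estimate
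$|u(w)|\le C\big(\min_j\dist(w_j,K)\big)^{-M}$.
\end{defn}

These spaces are stable under differentiation, multiplication by polynomials and restriction to diagonals.
The first step is to show that fields can be moved from one side of $X$ to the other through the complement of $K$.

\begin{lem}\label{lem: continuation}
Let $X$ be localized in $K$, let $\lambda\in\cV'$, and let $\bb$ be a word of length $m$ in the generators.
There is $u^X_{\lambda,\bb}\in\cO_m(K)$ whose Taylor series on $\bbD^m$ is $\lambda(XR_\bb(w)\Omega)$, and whose Laurent series on $\{|w_j|>1\text{ for all }j\}$ is $\lambda(R_\bb(w)X\Omega)$.
If $(F_\ba)$ is a normal form of $X\Omega$, then on the latter set
\begin{equation}\label{eqn: outer}
u^X_{\lambda,\bb}(w)=\sum_\ba\oint F_\ba(z)P^{\ba,\bb}_\lambda(z,w)\,dz.
\end{equation}
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,m\}$ consider the distribution on $(S^1)^m$
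\[
u_S(w)=\Delta(w)^{N_\bb}\,\lambda\Big(\prod_{j\in S}Y(b_j,w_j)\;X\prod_{j\notin S}Y(b_j,w_j)\,\Omega\Big).
\]
The order within each product is irrelevant.
If $j\notin S$, we move the $j$-th field next to $\Omega$ and see that only powers $w_j^n$ with $n\ge0$ occur.
If $j\in S$, we move it next to $\lambda$ and see that only powers with $n\le n_0$ occur, for some fixed $n_0\ge0$.
Moving it next to $X$ shows that $u_S=u_{S\cup\{j\}}$ on the open set $\{w_j\notin K\}$.

Given $\zeta\in(\bbC\setminus K)^m$, choose $\chi_j\in C^\infty(S^1)$ equal to $1$ near $K$ with $\zeta_j\notin\supp\chi_j$.
Put
\[
k_j^-(w)=\frac{\chi_j(w)}{w-\zeta_j},\qquad k_j^+(w)=\sum_{n=0}^{n_0}\zeta_j^nw^{-n-1}-k_j^-(w),
\]
and define
\[
u(\zeta)=\sum_S\oint u_S(w)\prod_{j\in S}k_j^+(w_j)\prod_{j\notin S}k_j^-(w_j)\,dw.
\]
If $\chi_j$ is changed, the changes in the terms $S$ and $S\cup\{j\}$ cancel.
So $u$ is independent of the cutoffs, and it is holomorphic because they can be kept fixed locally.
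If all $\dist(\zeta_j,K)\ge\epsilon$, we can take $\chi_j$ supported within $\epsilon/2$ of $K$, with $l$-th derivative $O(\epsilon^{-l})$.
The $u_S$ have finite order, so $u\in\cO_m(K)$.

When $\zeta_j\notin S^1$ we may take $\chi_j=1$.
For $|\zeta_j|<1$ this gives
\[
k_j^-=\sum_{n\ge0}\zeta_j^nw^{-n-1},\qquad k_j^+=-\sum_{n>n_0}\zeta_j^nw^{-n-1},
\]
and for $|\zeta_j|>1$ it gives
\[
k_j^-=-\sum_{n<0}\zeta_j^nw^{-n-1},\qquad k_j^+=\sum_{n\le n_0}\zeta_j^nw^{-n-1}.
\]
Hence only $S=\emptyset$ contributes on $\bbD^m$, only $S=\{1,\dots,m\}$ contributes when all $|\zeta_j|>1$, and $u$ has the stated expansions.
Applying Lemma~\ref{lem: normal form} to each $\lambda\circ R_{\bb,\beta}$ shows that the two sides of \eqref{eqn: outer} have the same Laurent series.
\end{proof}

The circle $S^1+is$ is disjoint from $\overline{I_-}$ for every $s>0$, since $|z-is|^2\ge1+s^2$ for $z\in\overline{I_-}$.
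We write $w+is$ for the result of adding $is$ to each coordinate.

\begin{lem}\label{lem: boundary}
Let $u\in\cO_m(\overline{I_\mp})$ and $F\in C^\infty((S^1)^m)$.
The function $s\mapsto\oint F(w)u(w\pm is)\,dw$ is real analytic on $(0,\infty)$.
As $s\to0$ it tends to $\oint Fu_0\,dw$, where $u_0$ is the distribution given by the Taylor series of $u$ at the origin.
\end{lem}

\begin{proof}
We treat $K=\overline{I_-}$.
Analyticity follows from the disjointness just noted.
The open set $O=\bigcup_{0\le s\le1}(\bbD+is)$ is convex, contains $\bbD$, and misses $K$.
Hence $\dist(rw,K)\ge1-r$ for $w\in\overline O$ and $0\le r<1$.
For $L$ large, dominated convergence shows that
\[
\tilde u(w)=\int_{[0,1]^m}u(r_1w_1,\dots,r_mw_m)\prod_j\frac{w_j^L(1-r_j)^{L-1}}{(L-1)!}\,dr_1\cdots dr_m
\]
is continuous on $\overline O{}^{\,m}$.
It is holomorphic on $O^m$, and $(\partial_1\cdots\partial_m)^L\tilde u=u$.
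For $\frac12\le r<1$ and $0\le s\le1$, integration by parts along the circles gives
\[
\oint F(w)u(rw+is)\,dw=(-r)^{-mL}\oint\big((\partial_1\cdots\partial_m)^LF\big)(w)\,\tilde u(rw+is)\,dw.
\]
The right side is continuous for $(r,s)\in[\frac12,1]\times[0,1]$.
As $r\to1$, the left side tends to $\oint F(w)u(w+is)\,dw$ if $s>0$, and to $\oint Fu_0\,dw$ if $s=0$.
\end{proof}

\begin{thm}[Haag duality]\label{thm: duality}
In any Wightman CFT, the commutants $\cP(I)'$ and $\cP(I')'$ in $\End(\cD)$ commute with each other.
Consequently $\cP(I)''=\cP(I')'$, and the net $\cQ(I)=\cP(I)''$ satisfies $\cQ(I)'=\cQ(I')$.
\end{thm}

\begin{proof}
By covariance we may take $I=I_+$.
Let $X\in\cP(I_+)'$ and $Z\in\cP(I_-)'$, so that $X$ is localized in $\overline{I_-}$ and $Z$ in $\overline{I_+}$.
Let $(F_\ba)$ and $(G_\bb)$ be normal forms of $X\Omega$ and $Z\Omega$.
Fix $\lambda\in\cV'$ and put $\lambda_s=\lambda\circ e^{isT}$, which is a polynomial in $s$ with coefficients in $\cV'$.
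For $s>0$ define
\[
A(s)=\sum_\bb\oint G_\bb(w)\,u^X_{\lambda,\bb}(w+is)\,dw,\qquad
B(s)=\sum_\ba\oint F_\ba(z)\,u^Z_{\lambda_s,\ba}(z-is)\,dz.
\]
By Lemma~\ref{lem: boundary} both functions are real analytic.
The same lemma, together with Lemma~\ref{lem: normal form} for the continuous functionals $\lambda\circ X$ and $\lambda\circ Z$, gives
\[
\lim_{s\to0}A(s)=\lambda(XZ\Omega),\qquad\lim_{s\to0}B(s)=\lambda(ZX\Omega).
\]
For $s>2$ the circles $S^1\pm is$ lie outside $\overline\bbD$.
So \eqref{eqn: outer} and translation covariance give
\begin{align*}
A(s)&=\sum_{\ba,\bb}\oint\!\!\oint F_\ba(z)G_\bb(w)P^{\ba,\bb}_\lambda(z,w+is)\,dz\,dw\\
&=\sum_{\ba,\bb}\oint\!\!\oint F_\ba(z)G_\bb(w)P^{\ba,\bb}_{\lambda_s}(z-is,w)\,dz\,dw=B(s).
\end{align*}
Hence $A=B$ on $(0,\infty)$.
Since $\cV'$ separates points, $XZ\Omega=ZX\Omega$.

For $x\in\cP(I_+)$ we may apply this to $Zx\in\cP(I_-)'$, and we get $XZx\Omega=ZxX\Omega=ZXx\Omega$.
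By Reeh-Schlieder, $XZ=ZX$.
Thus $\cP(I')'\subset\cP(I)''$, and the reverse inclusion follows from locality.
Finally $\cQ(I)'=\cP(I)'=\cQ(I')$.
\end{proof}

The first assertion gives the same conclusion when commutants are taken in any subalgebra of $\End(\cD)$ containing the fields.
For the algebra of operators with an adjoint this is \cite[Thm.~5.18]{Ten25}.

\begin{rem}
The theorem fails for discontinuous operators.
Consider the commutative theory from \cite[\S2]{CRTT25}, in which $\cD$ is the symmetric algebra of the closed span $H\subset C^\infty(S^1)$ of $z^{-1},z^{-2},\dots$, and $\varphi(f)$ is multiplication by the projection of $f$ to $H$.
If $\supp f\subset I_+\cup I_-$, this projection is real analytic near $1$.
Choose $y\in H$ which is not, and a linear functional on $H$ which vanishes on all these projections and equals $1$ at $y$.
The corresponding derivation of $\cD$ and multiplication by $y$ both commute with $\cP(I_+)$ and $\cP(I_-)$, but not with each other.
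\end{rem}

\section{The double commutant theorem}

Fix the closure $K$ of an interval, and a point $z_0\in K$.
Let $X$ be localized in $K$.
The main task of this section is to bound $\lambda(X\Omega)$, for $\lambda\in\cV'$, using only the restrictions to $K$ of the correlation functions of $\lambda$.
Such a bound is easy for functionals built from iterated commutators, and we will show that every $\lambda$ can be replaced by one of these.
We will need to enlarge $\cV$, so we work with a general $\bbN$-graded vertex algebra $\cW$.

\subsection{Probes and local functionals}

Give $\bbC[z_1,\dots,z_k]$ the topology of uniform convergence of all derivatives on $K^k$.
In angle coordinates $K^k$ is a cube, so the continuous linear functionals are exactly those given by distributions supported in $K^k$ \cite[Thm.~2.3.10]{Hor90}.
The following operations are continuous: differentiation, integration in one variable from $z_0$, multiplication by a fixed polynomial, restriction to a diagonal, and division by $z_i-z_j$ on the polynomials divisible by it.
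For the last one, note that in angle coordinates $z_i-z_j$ is $\vartheta_i-\vartheta_j$ times a nowhere vanishing smooth function, and apply Taylor's formula.
We topologize $\Delta^{-N}\bbC[z]$ through the numerator.
By continuity of division, these topologies are compatible as $N$ varies.

Give $\cW'$ the coarsest topology for which all the maps $\lambda\mapsto\rho_\lambda(\ba;\,\cdot\,)$ are continuous.
Taking a Laurent coefficient along a diagonal is a composite of the operations above.
So by \eqref{eqn: expansions} it is enough to use words in a generating set of $\cW$.

\begin{defn}
For a word $\bb$ of length $m$ and $g\in\bbC[w_1,\dots,w_m]$, define $\bb[g]$ linearly in $g$ by $\bb[w^\alpha]=b_{1(\alpha_1)}\cdots b_{m(\alpha_m)}$.
\begin{enumerate}[(i)]
\item A \textbf{probe} is a map $\bbC[w]\to\cW'$ of the form $g\mapsto\nu\circ\bb[g]$, with $\nu\in\cW'$.
\item A linear map from a locally convex space to $\cW'$ is \textbf{controlled} if it is a finite sum of maps, each a continuous linear map followed by a probe.
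\item A linear functional $\ell$ on $\cW'$ is \textbf{local} if its composite with every probe is continuous.
It has \textbf{finite order} if there are finitely many words $\ba$ such that $\ell(\lambda)=0$ whenever all the $\rho_\lambda(\ba;\,\cdot\,)$ vanish.
\end{enumerate}
\end{defn}

For a polynomial $g$ in one variable, \eqref{eqn: expansions} and the residue theorem give
\begin{equation}\label{eqn: ward}
\rho_{\nu\circ b[g]}(\ba;z)=\sum_i\sum_{j\ge0}\frac{g^{(j)}(z_i)}{j!}\,\rho_\nu(a_1,\dots,b_{(j)}a_i,\dots,a_k;z).
\end{equation}
Iterating this formula shows that probes, and hence controlled maps, are continuous.

\begin{lem}\label{lem: generators}
A linear functional $\ell$ on $\cW'$ is local provided that its composite with every probe whose letters lie in a given homogeneous generating set is continuous.
\end{lem}

\begin{proof}
Let $\nu\in\cW'$.
First let $\bb$ be a word in the generating set.
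We claim that $\ell(\nu\circ R_\bb(w))$ is the expansion at infinity of an element of $\cO_m(K)$.
The exponents in $\nu\circ R_\bb(w)$ are bounded above.
So we can split the series into finitely many parts, according to the set $S$ of variables with negative exponent and the exponents of the other variables.
Move the fields with $j\notin S$ to the left and absorb their modes into $\nu$.
Each part is then a monomial in these variables times a finite sum of series
\[
\sum_{\alpha\in\bbN^S}\ell\big(\nu'\circ\bb_S[q\,w^\alpha]\big)\prod_{j\in S}w_j^{-\alpha_j-1},
\]
where $\nu'\in\cW'$, $q$ is a polynomial, and $\bb_S$ is the subword indexed by $S$.
By hypothesis this is the Cauchy transform of a distribution supported in $K^S$, which proves the claim.

Now let $\bb$ be any word.
For $N$ large we have
\[
Y(a_{(n)}b,w)=\frac{1}{(N-1-n)!}\,\partial_z^{N-1-n}\big[(z-w)^NY(a,z)Y(b,w)\big]\Big|_{z=w}.
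\]
It follows by induction that, for $N'$ large, $\Delta(w)^{N'}Y(b_1,w_1)\cdots Y(b_m,w_m)$ is a finite sum of polynomial multiples of restrictions to diagonals of derivatives of series $R_{\bb'}$, with $\bb'$ a word in the generating set.
After composing with $\nu$ these operations involve only finite sums in each coefficient, so they commute with $\ell$.
Hence $\ell\big(\nu\circ Y(b_1,w_1)\cdots Y(b_m,w_m)\big)$ is the expansion in $|w_1|>\dots>|w_m|>1$ of $\Delta^{-N'}u$, for some $u\in\cO_m(K)$.
Therefore
\[
\ell(\nu\circ\bb[g])=\oint g(w)\Delta(w)^{-N'}u(w)\,dw
\]
over nested circles.
Starting with the innermost, deform the $j$-th circle to the curve at distance $(m+1-j)\epsilon$ from $K$, where $\epsilon\le\epsilon_0$ is small.

Near $K$ we may write $w_j=e^{i\vartheta_j}$ and substitute $g=e^{-i\xi\cdot\vartheta}$ with $\xi\in\bbC^m$.
The result is an entire function of $\xi$ which is independent of $\epsilon$.
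It is bounded by $C\epsilon^{-M}e^{H(\Im\xi)+C\epsilon|\xi|}$, where $H$ is the support function of the cube $K^m$.
Taking $\epsilon=\epsilon_0/(1+|\xi|)$ gives the bound $C'(1+|\xi|)^Me^{H(\Im\xi)}$.
By the Paley-Wiener-Schwartz theorem \cite[Thm.~7.3.1]{Hor90}, this function is the Fourier-Laplace transform of a distribution supported in the cube.
That distribution represents $g\mapsto\ell(\nu\circ\bb[g])$ on monomials, so this functional is continuous.
\end{proof}

\begin{lem}\label{lem: X local}
If $X\in\End(\cD)$ is localized in $K$, then $\ell_X(\lambda)=\lambda(X\Omega)$ is a local functional of finite order on $\cV'$.
\end{lem}

\begin{proof}
It has finite order by Lemma~\ref{lem: normal form}.
Let $b$ be a generator and $g\in C^\infty(S^1)$.
The commutator $[b[g],X]$ vanishes if $\supp g$ misses $K$.
It is thus unchanged when $g$ is cut off to an arbitrarily small neighborhood of $K$, and so it is again localized in $K$.
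Consequently, for generators $b_j$, the distribution
\[
g_1\otimes\dots\otimes g_m\mapsto\nu\big([b_1[g_1],[\,\dots,[b_m[g_m],X]\dots]]\,\Omega\big)
\]
is supported in $K^m$.
On polynomials it equals $\ell_X(\nu\circ\bb[g])$, because $b_{(n)}\Omega=0$ for $n\ge0$.
Now apply Lemma~\ref{lem: generators}.
\end{proof}

\subsection{Matching correlation functions by probes}

We call $\cW$ \textbf{irreducible} if the modes $b_{(n)}$ act irreducibly on $\cW$ and only scalars commute with all of them.
In that case a vector $v$ with $b_{(n)}v=0$ for all $b$ and all $n\ge0$ lies in $\bbC\Omega$, since $v_{(-1)}$ commutes with all modes.
In particular $\ker T=\bbC\Omega$.
The next lemma is a pointwise form of the nondegeneracy theorem of \cite{Li03}.

\begin{lem}\label{lem: interpolation}
Let $\cW$ be irreducible, let $W\subset\cW$ be finite-dimensional, and let $\mu\in(W^{\otimes k})^*$.
There are finitely many $\nu_l\in\cW'$ and $q_l\in\bbC[w,\Delta(w)^{-1}]$ such that
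\[
\sum_lq_l(w)\rho_{\nu_l}(\bv;w)=\mu(\bv)\qquad\text{for all }\bv\in W^{\otimes k}.
\]
\end{lem}

\begin{proof}
Fix distinct $w_1,\dots,w_k\in\bbC$, and let $\cN$ be the space of $\bv\in\cW^{\otimes k}$ with $\rho_\lambda(\bv;w)=0$ for all $\lambda\in\cW'$.
For $\bv\in\cN$, the rational function $\zeta\mapsto\rho_\lambda(b,\bv;\zeta,w)$ has zero expansion at $\infty$ by \eqref{eqn: expansions}.
So its expansions at the $w_i$ vanish too, and $\cN$ is invariant under all modes acting on any one factor.
By the Jacobson density theorem, $\cW^{\otimes k}$ is irreducible under these operators.
Since $\Omega^{\otimes k}\notin\cN$, we get $\cN=0$.

Thus the functionals $\rho_\lambda(\,\cdot\,;w)$ span $(W^{\otimes k})^*$ at every point $w$ with distinct coordinates.
These points are the maximal ideals of $A=\bbC[w,\Delta^{-1}]$.
By Nakayama's lemma, the $\rho_\lambda$ generate the $A$-module $A\otimes(W^{\otimes k})^*$.
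\end{proof}

We will take commutators with fields, and also with their antiderivatives when these exist.

\begin{defn}
An \textbf{integrated field} is a pair $D=(b,n)$, with $b$ homogeneous and $n\ge0$, such that $b_{(j)}=0$ on $\cW$ for $0\le j<n$.
For $a\in\cW$ put
\[
D_j=\frac{b_{(j+n)}}{(j+n)!},\qquad \sigma_D(a;x)=\sum_{j\ge0}(x-T)^jD_ja\in\cW[x].
\]
We say that $\cW$ has \textbf{enough commutators} if there is a graded subspace $Q$ with $\cW=\bbC\Omega+\bbC[T]Q$, such that every nonzero homogeneous $a\in Q$ has $\sigma_D(a;0)\ne0$ for some $D$.
\end{defn}

By skew-symmetry,
\begin{equation}\label{eqn: skew}
\sigma_{(b,0)}(a;0)=\sum_{j\ge0}\frac{(-T)^j}{j!}b_{(j)}a=-a_{(0)}b.
\end{equation}
So the condition only concerns vectors with $a_{(0)}=0$.
In the next two results $\cW$ is irreducible and has enough commutators, and $E$ denotes a finite subset of a fixed homogeneous basis of $Q$.
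For a map $\pi$ defined on $\{1,\dots,k\}$ we write $z_\pi=(z_{\pi(1)},\dots,z_{\pi(k)})$, and similarly for words.

\begin{lem}\label{lem: top}
Given $E$ and $k\ge1$, there are $M\in\bbN$ and controlled maps $\Theta_\be:\Delta^M\bbC[z_1,\dots,z_k]\to\cW'$, indexed by $\be\in E^k$, with the following property.
For a word $\be'$ in $E$, the function $\rho_{\Theta_\be(H)}(\be';z)$ is zero if $\be'$ has length less than $k$, and if $\be'$ has length $k$ then
\[
\rho_{\Theta_\be(H)}(\be';z)=\sum_{\pi\in S_k:\ \be'_\pi=\be}H(z_\pi).
\]
\end{lem}

\begin{proof}
\emph{Step 1.}
For an integrated field $D=(b,n)$ and $\mu\in\cW(p)^*$, consider the vector $\big(\mu(\sigma_D(e;x))\big)_{e\in E}$ in $\bbC[x]^E$.
We claim that these vectors generate $\bbC[x]^E$ as a $\bbC[x]$-module.
Put $d=p+n+1-\wt b$.
By homogeneity, the entry at $e$ is zero if $\wt e<d$ and is a multiple of $x^{\wt e-d}$ otherwise.
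If $\wt e=d$, it is the constant $\mu(\sigma_D(e;0))$.
Since $\cW$ has enough commutators, for fixed $d$ these constant entries span all functions on $\{e\in E:\wt e=d\}$.
The claim follows by downward induction on $d$.

\emph{Step 2.}
Fix integrated fields $D^i=(b_i,n_i)$ and functionals $\mu_i\in\cW'$, for $1\le i\le k$.
For a polynomial $h$ put $\mathbf D[h]=\bb[\tilde h]$, where $\tilde h$ is obtained by integrating $h$ from $z_0$, $n_i$ times in the variable $w_i$.
Let $\be'$ be a word in $E$ of length $k'\le k$.
Iterating \eqref{eqn: ward} gives
\begin{equation}\label{eqn: iterated}
\rho_{\nu\circ\mathbf D[h]}(\be';z)=\sum_\pi\sum_{\bj\in\bbN^k}(\partial^\bj h)(z_\pi)\,\rho_\nu(\be'(\pi,\bj);z).
\end{equation}
Here $\pi$ runs over all maps $\{1,\dots,k\}\to\{1,\dots,k'\}$, and $\be'(\pi,\bj)$ is obtained by applying $D^i_{j_i}$ to the letter in position $\pi(i)$, for $i=k,\dots,1$ in turn.
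There is $J$, depending only on $E$ and the $D^i$, such that only terms with all $j_i\le J$ contribute.
If $\Delta^{kJ+1}$ divides $h$, then only injective $\pi$ contribute.

Let $W$ be the span of the vectors $T^lD^i_je$ with $l,j\le J$ and $e\in E$.
Apply Lemma~\ref{lem: interpolation} to $\mu_1\otimes\dots\otimes\mu_k$.
Choose $M_0$ such that $q_lg\in\Delta^{kJ+1}\bbC[w]$ for all $l$ and all $g\in\Delta^{M_0}\bbC[w]$, and for such $g$ put
\[
\Lambda(g)=\sum_l\nu_l\circ\mathbf D[q_lg].
\]
This map is controlled, and $\rho_{\Lambda(g)}(\be';z)=0$ if $k'<k$.
If $k'=k$, the contribution of $\pi=\mathrm{id}$ is
\[
\sum_\bj\partial_w^\bj\big[g(w)\phi_\bj(z,w)\big]\Big|_{w=z},\qquad
\phi_\bj(z,w)=\sum_lq_l(w)\rho_{\nu_l}(D^1_{j_1}e'_1,\dots,D^k_{j_k}e'_k;z).
\]
By the choice of $W$, the functions $\phi_\bj$ and $\prod_i\mu_i(e^{(z_i-w_i)T}D^i_{j_i}e'_i)$ have the same $z$-derivatives along $z=w$, up to order $J$ in each variable.
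Since $\partial_{z_i}+\partial_{w_i}$ is tangent to $z=w$, the same holds for their $w$-derivatives.
So we may replace $\phi_\bj$ by this product, and the contribution becomes $\prod_i\mu_i(\sigma_{D^i}(e'_i;\partial_i))\,g(z)$.
By symmetry of correlation functions,
\begin{equation}\label{eqn: symbol}
\rho_{\Lambda(g)}(\be';z)=\sum_{\pi\in S_k}\Big[\prod_i\mu_i\big(\sigma_{D^i}(e'_{\pi(i)};\partial_i)\big)\,g\Big](z_\pi).
\end{equation}

\emph{Step 3.}
For each $i$, use Step 1 to write the unit vector at $e_i$ as a finite sum $\sum_sp_{i,s}(x)\,\mu_{i,s}(\sigma_{D^{i,s}}(\,\cdot\,;x))$.
Define $\Theta_\be(H)$ to be the sum over $(s_1,\dots,s_k)$ of the corresponding maps $\Lambda$, evaluated at $g=\prod_ip_{i,s_i}(\partial_i)H$.
For $M$ large these $g$ are divisible by the required powers of $\Delta$, and \eqref{eqn: symbol} gives the result.
\end{proof}

\begin{prop}\label{prop: matching}
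If $\cW$ is irreducible and has enough commutators, then every local functional of finite order on $\cW'$ is continuous.
\end{prop}

\begin{proof}
We show by induction on $k$ that for every $E$ there is a controlled map $\Pi_{k,E}:\cW'\to\cW'$ such that $\lambda$ and $\Pi_{k,E}\lambda$ have the same correlation functions for all words in $E$ of length at most $k$.
The same then holds for words in $\bbC\Omega+\bbC[T]E$.
For $k=0$, choose $\nu$ with $\nu(\Omega)=1$ and put $\Pi_{0,E}\lambda=\lambda(\Omega)\nu$.

Let $k\ge1$, and take $M$ and $\Theta_\be$ from Lemma~\ref{lem: top}.
Choose a finite $E_1\supset E$ such that $e_{(n)}e'\in\bbC\Omega+\bbC[T]E_1$ for all $e,e'\in E$ and $n\ge-M$.
Put
\[
\lambda'=\lambda-\Pi_{k-1,E_1}\lambda,\qquad H_\be=\rho_{\lambda'}(\be;\,\cdot\,)\quad(\be\in E^k).
\]
By \eqref{eqn: expansions}, the Laurent coefficients of $H_\be$ of order less than $M$ vanish along every diagonal.
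So $H_\be\in\Delta^M\bbC[z]$.
It depends continuously on $\lambda$, because controlled maps are continuous.
Hence
\[
\Pi_{k,E}\lambda=\Pi_{k-1,E_1}\lambda+\frac1{k!}\sum_{\be\in E^k}\Theta_\be(H_\be)
\]
is controlled.
It has the required property by Lemma~\ref{lem: top} and the symmetry $H_{\be'_\pi}(z_\pi)=H_{\be'}(z)$.

If $\ell$ has finite order, then $\ell=\ell\circ\Pi_{k,E}$ for suitable $k$ and $E$.
If $\ell$ is also local, this composite is continuous.
\end{proof}

\begin{lem}\label{lem: unitary}
The vertex algebra $\cV$ of a unitary theory with $\cV(0)=\bbC\Omega$ is irreducible and has enough commutators.
\end{lem}

\begin{proof}
By \cite[\S4]{CRTT25}, $\cV$ is a unitary M\"obius vertex algebra with PCT operator $\theta$.
Let $v\ne0$ have top component of weight $n$.
There is a product $x$ of modes of generators, raising weights by $n$, with $\ip{v,x\Omega}\ne0$.
Then $x^*v$ is a nonzero multiple of $\Omega$, so the modes act irreducibly.
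If $v=S\Omega$ with $S$ commuting with the modes, then $Sx^*\Omega\neq0$, which forces $n=0$.
So $S$ is a scalar.

Let $Q$ be spanned by the quasiprimary vectors of positive weight.
Then $\cV=\bbC\Omega+\bbC[T]Q$, since $\cV$ is a semisimple $\mathfrak{sl}_2$-module.
Let $0\neq a\in Q$ have weight $d$.
By \eqref{eqn: skew} we may assume that $a_{(0)}=0$.
Then $b=\theta a$ is quasiprimary with $b_{(0)}=0$, and the relation $[L_1,b_{(j)}]=(2d-2-j)b_{(j+1)}$ shows that $D=(b,2d-1)$ is an integrated field.
For reasons of weight, $\sigma_D(a;0)=b_{(2d-1)}a/(2d-1)!$.
This is nonzero, because $\ip{b_{(2d-1)}a,\Omega}=(-1)^d\ip{a,a}$.
\end{proof}

\subsection{Adjoining antiderivatives}

A non-unitary theory may contain a current $a$ with $a_{(0)}=0$ which no integrated field detects.
We remove this obstruction by making $a$ a derivative.
The construction uses the $\Delta$-operator of \cite{Li97}.

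\begin{lem}\label{lem: extension}
Let $\cW$ be irreducible, and let $a\in\cW(1)\setminus T\cW$ satisfy $a_{(0)}=0$ and $a_{(1)}a=0$.
There is an $\bbN$-graded vertex algebra $\widetilde\cW$, generated by $\cW$ and a vector $c$ of weight $0$ with $Tc=a$, such that:
\begin{enumerate}[(i)]
\item $\widetilde\cW$ is irreducible.
\item The restriction map $\widetilde\cW'\to\cW'$ has a continuous linear section $\lambda\mapsto\tilde\lambda$, and if $\lambda$ vanishes above some weight then so does $\tilde\lambda$, above the same weight.
\item If $\ell$ is local on $\cW'$, then $\lambda\mapsto\ell(\lambda|_\cW)$ is local on $\widetilde\cW'$.
\end{enumerate}
\end{lem}

\begin{proof}
The modes of $a$ commute with each other.
Let $\widetilde\cW=\bbC[t]\otimes\cW$, with $t$ of weight $0$, and let $A(w)=\sum_{j\ge1}\frac{(-1)^{j-1}}ja_{(j)}w^{-j}$.
For $b\in\cW$ define
\[
\tilde b(w)=\sum_{l\ge0}\frac{\partial_t^l}{l!}\,Y(A(w)^lb,w),\qquad
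c(z)=t-\sum_{n\ne0}\frac{a_{(n)}}{n}z^{-n},\qquad
\widetilde T=T+a_{(-1)}\partial_t.
\]
The first sum is finite because $A(w)$ lowers weights, so the fields $\tilde b$ are mutually local.
We also have $[c(z),c(w)]=0$, and
\[
[a_{(n)},\tilde b(w)]=\sum_{j\ge1}\binom njw^{n-j}\,\widetilde{a_{(j)}b}(w),\qquad
[t,\tilde b(w)]=-\sum_{j\ge1}\frac{(-1)^{j-1}}jw^{-j}\,\widetilde{a_{(j)}b}(w).
\]
Since $\frac1n\binom nj=\frac1j\binom{n-1}{j-1}$, these combine to give
\[
[c(z),\tilde b(w)]=-\sum_{j\ge1}\frac1{j!}\,\widetilde{a_{(j)}b}(w)\,\partial_w^{j-1}\sum_{n\in\bbZ}z^{-n}w^{n-1},
\]
where $[t,\tilde b(w)]$ supplies the term $n=0$.
So $c$ and $\tilde b$ are mutually local.
The case $n=-1$ of the first commutator gives $[\widetilde T,\tilde b(w)]=\partial_w\tilde b(w)$, and directly $[\widetilde T,c(z)]=Y(a,z)=\partial_zc(z)$.
On $1\otimes\cW$ we have $\tilde b(w)=Y(b,w)$, and $c(z)\Omega=t\Omega+O(z)$.
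By the existence theorem \cite[Thm.~4.5]{Kac98}, these fields make $\widetilde\cW$ a vertex algebra generated by $\cW$ and $c=t\Omega$.
We write $T$ for $\widetilde T$ from now on.
Note that $c_{(-1)}=t$ and $c_{(n)}=-a_{(n+1)}/(n+1)$ for $n\ge0$.

(i) The degree in $t$ filters $\widetilde\cW$ by $\cW$-modules, with successive quotients isomorphic to $\cW$.
Call $v\in\widetilde\cW$ vacuum-like if $b_{(n)}v=0$ for all $b\in\cW$ and $n\ge0$.
Suppose that such a $v$ has degree $j\ge1$.
Its leading coefficient is vacuum-like in $\cW$, so we may assume that $v=t^j\Omega+t^{j-1}v'+\cdots$.
The coefficient of $t^{j-1}$ in $\tilde b(w)v$ is $jY(A(w)b,w)\Omega+Y(b,w)v'$, and it has no negative powers of $w$.
This says that $jc+v'$ is vacuum-like.
Then so is $T(jc+v')=ja+Tv'\in\cW$, which therefore lies in $\bbC\Omega$.
Taking components of weight one contradicts $a\notin T\cW$.
Hence the vacuum-like vectors are the multiples of $\Omega$.

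In a nonzero submodule of $\widetilde\cW$, the elements of least degree, together with $0$, form a $\cW$-module isomorphic to $\cW$.
So the submodule contains a nonzero vacuum-like vector, and is all of $\widetilde\cW$.
An operator commuting with all modes sends $\Omega$ to a vacuum-like vector, so it is a scalar.

(ii) Let $\mathrm{ev}:\widetilde\cW\to\cW$ set $t=0$, and put $\tilde\lambda=\lambda\circ e^{z_0T}\circ\mathrm{ev}\circ e^{-z_0T}$.
This extends $\lambda$ and has the stated property on weights.
We show that $\rho_{\tilde\lambda}$ depends continuously on $\lambda$ for words in $\cW\cup\{c\}$, by induction on the number of letters $c$.
By \eqref{eqn: expansions},
\[
\rho_{\tilde\lambda}(c,\bb;y,z)=p(y,z)+\sum_i\sum_{n\ge0}\frac{\rho_{\tilde\lambda}(b_1,\dots,c_{(n)}b_i,\dots,b_m;z)}{(y-z_i)^{n+1}},
\]
where $p(y,z)=\rho_{\tilde\lambda\circ c_+(y)}(\bb;z)$ and $c_+(y)=\sum_{n<0}c_{(n)}y^{-n-1}=e^{yT}te^{-yT}$.
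The double sum involves fewer letters $c$, as does the $y$-derivative $\rho_{\tilde\lambda}(a,\bb;y,z)$ of the left side.
So $\partial_yp$ is continuous in $\lambda$.
Moreover $p$ is a polynomial in $y$, and $p(z_0,z)=0$ because $\mathrm{ev}\circ t=0$.
Integrating from $z_0$ shows that $p$ is continuous in $\lambda$.

(iii) For a polynomial $g$ we have $c[g]=-a[G]$, where $G(w)=\int_{z_0}^wg$.
So a probe with letters in $\cW\cup\{c\}$, followed by restriction to $\cW$, is a controlled map into $\cW'$.
Apply Lemma~\ref{lem: generators}.
\end{proof}

The only property of a conformal vector $\omega\in\cV(2)$ that we use is that $\omega_{(0)}=T$ and that $\omega_{(1)}$ is the grading operator $L_0$.

\begin{prop}\label{prop: conformal}
Suppose that $\cV$ is simple, has countable dimension, and has a conformal vector $\omega$.
Then every local functional $\ell$ of finite order on $\cV'$ is continuous.
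\end{prop}

\begin{proof}
Since $T=\omega_{(0)}$, submodules of $\cV$ are ideals.
By Schur's lemma in countable dimension, $\cV$ is irreducible.

We build a chain $\cV=\cW_0\subset\cW_1\subset\cdots$ of extensions as in Lemma~\ref{lem: extension}.
To \emph{treat} a finite-dimensional space $F$ of vectors of weight one, apply the lemma repeatedly, as long as some $a\in F$ satisfies its hypotheses in the current algebra.
Each step enlarges the intersection of $F$ with the image of $T$, so this stops after at most $\dim F$ steps.
Each $\cW_n(1)$ is a countable increasing union of finite-dimensional spaces, and by a diagonal enumeration we treat all of these.
The union $\cW$ of the chain is irreducible, and
\begin{equation}\label{eqn: saturated}
a\in\cW(1),\quad a_{(0)}=0,\quad a_{(1)}a=0\qquad\Longrightarrow\qquad a\in T\cW.
\end{equation}

We claim that $\omega_{(0)}=T$ on $\cW$, and that $\delta=\omega_{(1)}-L_0$ is a locally nilpotent derivation of $\cW$.
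It suffices to check that one extension preserves these properties.
Every derivation commutes with $T$.
The derivation $\omega_{(0)}-T$ kills $a=Tc$, so it sends $c$ to a vector of weight one in $\ker T=\bbC\Omega$, that is, to zero.
Thus $\omega_{(0)}=T$, and the commutator formula shows that $\delta$ is a derivation.
If $\delta^na=0$ then $\delta^nc\in\bbC\Omega$, so $\delta^{n+1}c=0$.
This proves the claim.

Let $Q$ be a graded complement of $\bbC\Omega+T\cW$, so that $\cW=\bbC\Omega+\bbC[T]Q$.
Let $0\ne a\in Q$ have weight $d$, and suppose that $a_{(0)}=0$.
Formula \eqref{eqn: skew} with $b=\omega$ reads $T(a-\omega_{(1)}a+Tv)=0$ for some $v$.
Hence $(1-d-\delta)a\in\bbC\Omega+T\cW$.
This subspace is invariant under the locally nilpotent operator $\delta$ and does not contain $a$, so $d=1$.
Then $\sigma_{(a,1)}(a;0)=a_{(1)}a$, which is nonzero by \eqref{eqn: saturated}.
So $\cW$ has enough commutators.

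Every word in $\cW$ lies in some $\cW_n$.
By Lemma~\ref{lem: extension}(iii), the functional $\lambda\mapsto\ell(\lambda|_\cV)$ on $\cW'$ is therefore local.
It has finite order, so it is continuous by Proposition~\ref{prop: matching}.
The sections of Lemma~\ref{lem: extension}(ii) combine to a continuous section $\cV'\to\cW'$, and composing with it shows that $\ell$ is continuous.
\end{proof}

\subsection{Approximation by polynomials}

We can now prove the main result of this section.

\begin{thm}[Double commutant theorem]\label{thm: density}
Let $(\cF,\cD,U,\Omega)$ be a Wightman CFT satisfying hypothesis (a) or (b) of Theorem~\ref{thm: D}.
\begin{enumerate}[(i)]
\item If $X$ is localized in $K$, there are finitely many words $\ba$ in the generators and distributions $f_\ba$, supported in $K^k$ where $k$ is the length of $\ba$, such that
\begin{equation}\label{eqn: structure}
\lambda(Xv)=\sum_\ba\oint f_\ba(z)\,\lambda(R_\ba(z)v)\,dz\qquad(\lambda\in\cV',\ v\in\cV).
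\end{equation}
\item For every interval $I$, the closure of $\cP(I)$ in $\End(\cD)$ for the topology of pointwise convergence is $\cP(I')'=\cP(I)''$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The functional $\ell_X$ of Lemma~\ref{lem: X local} is continuous.
This follows from Proposition~\ref{prop: conformal} in case (a), and from Lemma~\ref{lem: unitary} and Proposition~\ref{prop: matching} in case (b).
So it is bounded by finitely many seminorms $\norm{\lambda_\ba}_{C^M(K^k)}$, with $\ba$ a word in the generators.
The Hahn-Banach theorem gives distributions $f_\ba$ for which \eqref{eqn: structure} holds with $v=\Omega$.

Let $\bb$ be a word of length $m$ in the generators.
The function $\sum_\ba\oint f_\ba(z)P^{\ba,\bb}_\lambda(z,w)\,dz$ is holomorphic on the connected set $(\bbC\setminus K)^m$.
By the case $v=\Omega$, its expansion at infinity is $\lambda(R_\bb(w)X\Omega)$.
So it is the function $u^X_{\lambda,\bb}$ of Lemma~\ref{lem: continuation}.
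Comparing Taylor series at the origin gives \eqref{eqn: structure} for $v=R_{\bb,\beta}\Omega$, and these vectors span $\cV$.

(ii) The algebra $\cP(I')'$ is closed, contains $\cP(I)$, and equals $\cP(I)''$ by Theorem~\ref{thm: duality}.
The continuous functionals on $\End(\cD)$ are the finite sums $\eta$ of functionals $x\mapsto\lambda(x\Xi)$, with $\lambda\in\cD^*$ and $\Xi\in\cD$.
By the Hahn-Banach theorem we must show that $\eta(X)=0$ whenever $\eta$ vanishes on $\cP(I)$ and $X\in\cP(I')'$.

By Lemma~\ref{lem: seminorms}(i), $\eta(U(\gamma)XU(\gamma)^{-1})$ is continuous in $\gamma$.
There are $\gamma$ arbitrarily close to the identity with $\gamma(\overline I)\subset I$.
So we may assume that $X$ is localized in some $K\subset I$.
Let $f_\ba$ be as in (i), and put $f_{\ba,\alpha}=\oint f_\ba(z) z^\alpha dz$; these numbers grow at most polynomially.
Let $X_\vartheta=U(r_\vartheta)XU(r_\vartheta)^{-1}$, let $h\in C_c^\infty(\bbR)$, and put $h_n=\int h(\vartheta)e^{in\vartheta}d\vartheta$.
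We claim that the series
\[
\psi_\ba(z)=\sum_\alpha h_{\Sigma\alpha+\kappa_\ba}\,\eta(R_{\ba,\alpha})\,z^\alpha
\]
is a smooth function on $(S^1)^k$, and that
\begin{equation}\label{eqn: smeared}
\int h(\vartheta)\,\eta(X_\vartheta)\,d\vartheta=\sum_\ba\oint f_\ba(z)\psi_\ba(z)\,dz.
\end{equation}

The claim is linear in $\eta$, so to prove it we may take $\eta(x)=\lambda(x\Xi)$.
For $v\in\cV(p)$, Lemma~\ref{lem: seminorms}(iii) and \eqref{eqn: structure} give
\begin{equation}\label{eqn: finite energy}
\int h(\vartheta)\lambda(X_\vartheta v)\,d\vartheta=\sum_nh_{n-p}\,\lambda^{(n)}(Xv)=\sum_{\ba,\alpha}h_{\Sigma\alpha+\kappa_\ba}\,f_{\ba,\alpha}\,\lambda(R_{\ba,\alpha}v).
\end{equation}
By Lemma~\ref{lem: normal form} there are finitely many words $\bb$ and rapidly decreasing coefficients $G_{\bb,\beta}$ such that $\mu(\Xi)=\sum_{\bb,\beta}G_{\bb,\beta}\,\mu(R_{\bb,\beta}\Omega)$ for all $\mu\in\cD^*$.
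The left side of \eqref{eqn: finite energy} is a continuous functional of $v\in\cD$, by Lemma~\ref{lem: seminorms}(i).
Hence
\[
\int h(\vartheta)\,\eta(X_\vartheta)\,d\vartheta=\sum_{\bb,\beta}\sum_{\ba,\alpha}f_{\ba,\alpha}\Big[G_{\bb,\beta}\,h_{\Sigma\alpha+\kappa_\ba}\,\lambda(R_{\ba,\alpha}R_{\bb,\beta}\Omega)\Big].
\]
The numbers $\lambda(R_{\ba,\alpha}R_{\bb,\beta}\Omega)$ are the Fourier coefficients of a distribution, so they grow at most polynomially.
They vanish unless every $\alpha_i\ge-\norm\beta-C$, as one sees by letting the $i$-th field of $R_\ba$ act first.
In that case
\[
\norm\alpha\le|\Sigma\alpha|+2k(\norm\beta+C).
\]
So the expression in brackets decreases rapidly in $(\alpha,\beta)$, and all the sums above converge absolutely.
Its sum over $(\bb,\beta)$ is the coefficient of $z^\alpha$ in $\psi_\ba$.
This proves the claim.

Now let $\eta$ vanish on $\cP(I)$.
Then the distribution $\eta(R_\ba(z))$ vanishes on $I^k$, and
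\[
\psi_\ba(z)=\int h(\vartheta)\,e^{i\kappa_\ba\vartheta}\,\eta\big(R_\ba(e^{i\vartheta}z)\big)\,d\vartheta.
\]
If $h$ is supported close enough to $0$, then $\psi_\ba$ vanishes on a neighborhood of $K^k$, and the right side of \eqref{eqn: smeared} is zero.
Letting $h$ run through an approximate identity gives $\eta(X)=0$.
\end{proof}

Hypotheses (a) and (b) were used only to prove that $\ell_X$ is continuous.
We leave the remaining cases open.

\begin{ques}
Is $\cP(I)$ dense in $\cP(I')'$ in every Wightman CFT?
\end{ques}

\end{document}
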